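# The Exact Bipartite Matching Polytope Is Beyond Matching, Submodular and Semidefinite Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *exact matching* problem asks for a perfect matching with exactly $k$ red edges in a graph whose edges are red or blue. Its polytope has no small linear program, even in bipartite graphs. The same is true of the matching polytope and of some matroid polytopes, so this does not show that exact matching is any harder to describe than the classical problems. We show that it is. Allow an extended formulation to use matching polytopes of general graphs, polymatroids of arbitrary submodular functions, and semidefinite constraints, charging each only for its number of coordinates. Every such formulation of the exact bipartite matching polytope still has size $2^{n^{\Omega(1)}}$. In particular, no polynomial-size gadget reduces weighted exact matching to weighted matching or to matroid intersection. For purely semidefinite formulations we obtain the optimal bound $2^{\Omega(n)}$.

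## 1 Introduction

Edmonds' descriptions of the matching polytope and of polymatroids [9, 10] have exponentially many inequalities, and in general no extended formulation avoids this [26, 27]. They are nevertheless well understood. Their structure drove the quasi-polynomial derandomizations of the isolation lemma for bipartite matching, general matching and linear matroid intersection [11, 29, 20].

The *exact matching* problem of Papadimitriou and Yannakakis [25] has not yielded to these methods. Given a graph with red and blue edges and an integer $k$, it asks for a perfect matching with exactly $k$ red edges. A randomized parallel algorithm has been known since 1987 [23]. A recent preprint of Du [8] announces a deterministic polynomial-time algorithm for bipartite graphs, and Goel [14] gives a subexponential one for general graphs.

Looking for a polyhedral explanation, Jia, Svensson and Yuan [21] proved that the exact bipartite matching polytope has exponential extension complexity. Since the general matching polytope has the same property, their theorem leaves a basic question open. Could the exact matching polytope be a projection of a matching polytope, of a matroid intersection polytope, or of some combination of polytopes that we already understand? We show that it cannot, even with the help of semidefinite constraints.

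Let $G_n$ be the bipartite multigraph with $n$ vertices on each side and with one red and one blue edge between every two vertices on opposite sides. Let $P_{n,k}$ be the convex hull of its perfect matchings with exactly $k$ red edges. Let $P_n^{\rm odd}$ be the convex hull of those with an odd number of red edges. Throughout, $h=\min\{k,n-k\}$.

For a nonempty polyhedron $Q$, let $\mathrm{Val}(Q)$ be the set of affine functions that are nonnegative on $Q$. A *rectangle* is a Cartesian product of two sets. The *rectangle covering number* $\mathrm{rc}(Q)$ is the least number of rectangles whose union is
$$\{(\xi,f)\in Q\times \mathrm{Val}(Q): f(\xi)>0\}.$$
It is at most quadratic in the number of coordinates for perfect matching polytopes and for all polymatroids (Lemma 2.1). A *hybrid formulation* of a polytope $P$ is a representation
$$P=\pi\big(\{\xi\in Q:\Lambda(\xi)\succeq0\}\big),$$
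where $Q$ is a polyhedron, $\pi$ is affine, and $\Lambda$ is an affine map into symmetric matrices of order $r$. Its *size* is $r+\mathrm{rc}(Q)$. It is a *semidefinite formulation* if $Q$ is an affine subspace.

**Theorem 1.1.** *Every hybrid formulation of $P_{n,k}$ has size $2^{\Omega(h^{1/13})}$.*

When only one kind of constraint is allowed, the bounds are stronger.

**Theorem 1.2.** $\mathrm{rc}(P_{n,k})=2^{\Omega(h^{1/4})}$.

**Theorem 1.3.** *Every semidefinite formulation of $P_{n,k}$ has size $2^{\Omega(h)}$, and every semidefinite formulation of $P_n^{\rm odd}$ has size $2^{\Omega(n)}$.*

Theorem 1.3 contains both lower bounds of [21]. For $h=\Theta(n)$ it is optimal, since dynamic programming over subsets gives a linear formulation of size $2^{O(n)}$. Together with Lemma 2.1, the first two theorems give the following.

**Corollary 1.4.** *Suppose that $P_{n,k}$ is a projection of the solution set of a system of constraints. Each constraint is a linear inequality, or requires an affine function of the variables to lie in one of the following sets:*

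1. *the perfect matching polytope of a graph, not necessarily bipartite;*
2. *a polymatroid or base polytope of an arbitrary submodular function;*
3. *a cone of positive semidefinite matrices.*

*Then the number of inequalities plus the total number of coordinates of these sets is $2^{\Omega(h^{1/13})}$. Without constraints of the third kind it is $2^{\Omega(h^{1/4})}$.*

**Remark.** Suppose that a graph $G'$ and a linear map from costs on $G_n$ to costs on $G'$ always turn the minimum cost of an exact matching into the minimum cost of a perfect matching of $G'$. Then $P_{n,k}$ is a linear image of the perfect matching polytope of $G'$, so $G'$ has $2^{\Omega(h^{1/4})}$ edges. The same holds for reductions to the intersection of any matroids, whether or not they are representable.

We do not settle the deterministic complexity of exact matching. Our bounds concern the polytope, and they do not exclude reductions that preserve only feasibility. We have not optimized the exponents $1/4$ and $1/13$.

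**Further related work.** Rectangle coverings go back to Yannakakis [30], who observed that they give only a polynomial bound for the matching polytope. They were studied systematically in [12] and give exponential bounds for NP-hard problems [13]. For the inequalities used in [21] the covering number is $O(n^4)$, as noted there, so Theorem 1.2 needs different inequalities. Göös, Jain and Watson [15] used Tseitin systems to bound the extension complexity of stable set polytopes.

Lee, Raghavendra and Steurer [22] proved the first superpolynomial lower bounds on the size of semidefinite formulations of explicit polytopes. Kothari and Lin [19] recently obtained exponential bounds for constraint satisfaction problems. OpenAI [24] proved an exponential semidefinite bound for the perfect matching polytope of general graphs. Their proof averages over the internal configurations of groups of vertices and then applies a functional in the style of Grigoriev [17].

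Our treatment of the semidefinite part follows that outline, and we claim no priority for the smoothing argument in Section 4.6. What is new is a bipartite construction that works for every modulus, the covering bound, and their combination. The combination cannot follow from a bound for general matching, whose polytope has a hybrid formulation of size $O(n^4)$.

### 1.1 Proof Overview

We replace the red count by a congruence: edges have weights, and the total weight must be $t$ modulo $N$. For each labeling of the vertices by $\mathbb Z_N$, every edge gets a *residue* in $\{0,\dots,N-1\}$. The residues of a feasible matching sum to one of $t,t+N,t+2N,\dots$, which gives a valid inequality.

For $N=2$ these are the inequalities of [21], and two edges always certify that the slack is positive. We take $N$ and $t$ large. If all residues are $0$ or $1$, the obvious certificate of positive slack now consists of $t+1$ edges.

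To show that there is no much shorter certificate, we arrange the vertices in blocks along an expander. The matching inside each block is random, as in the hidden matching problem [2], and the residues between blocks form a Tseitin system modulo $N$ [5]. Up to an exponentially small error, a rectangle sees only a few blocks. Whatever it sees is consistent with slack zero. This proves Theorem 1.2.

A semidefinite constraint can reproduce the zero pattern of the slack matrix, because the entrywise square of a matrix has semidefinite rank at most the rank of the matrix. For Theorem 1.1 we therefore use many values of the slack at once. The polyhedral part is negligible whenever all residues are $0$ or $1$. So the semidefinite part must account for the slack $w-t$ at each of the residue sums $w=t,t+N,t+2N,\dots$. We show that it behaves like a low-degree polynomial in $w$ that is nonnegative at $w=0$. Interpolation then gives a contradiction.

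## 2 Preliminaries

We first collect some standard bounds on the covering number. Consider an integer system $a_i^\top\xi\le\beta_i$. If $\sum_{i\in J}a_i$ is an even vector and $\sum_{i\in J}\beta_i$ is odd, then $\sum_{i\in J}(\beta_i-a_i^\top\xi)\ge1$ is called a *$\{0,\frac12\}$-cut* of the system [6].

**Lemma 2.1.**

(a) *If $Q=\{\xi:\Lambda_i(\xi)\in Q_i\text{ for all }i\}$ is nonempty, where the $\Lambda_i$ are affine and the $Q_i$ are polyhedra, then $\mathrm{rc}(Q)\le\sum_i\mathrm{rc}(Q_i)$. Taking an affine image does not increase $\mathrm{rc}$. An affine subspace has $\mathrm{rc}=1$, and a half-space has $\mathrm{rc}\le2$.*

(b) *If every edge of a polytope $Q$ is parallel to one of $s$ lines, then $\mathrm{rc}(Q)\le2s+1$.*

(c) *If an integral polytope $Q$ is described by $s$ integer inequalities and some of their $\{0,\frac12\}$-cuts, then $\mathrm{rc}(Q)\le(s+1)^2$.*

The edges of polymatroids and base polytopes are parallel to unit vectors or to differences of two unit vectors [31], so (b) applies to them. Edmonds' odd-set inequalities are $\{0,\frac12\}$-cuts, so (c) applies to matching polytopes.

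*Proof.* (a) By Farkas' lemma, each $f\in\mathrm{Val}(Q)$ can be written as $\sum_if_i\circ\Lambda_i$ with $f_i\in\mathrm{Val}(Q_i)$. Fix one such expression for each $f$ and pull back the rectangles. For an affine image, fix a preimage of each point. A valid function is constant on an affine subspace. On a half-space it is a nonnegative combination of the defining function and $1$.

(b) One rectangle covers all pairs $(\xi,f)$ with $\min_Qf>0$. For each of the $2s$ oriented directions, form a rectangle as follows. Take the points $\xi$ whose minimal face has a vertex from which an edge of $Q$ leaves in that direction. Take the functions $f$ that strictly decrease in that direction. A pair lies in one of these rectangles exactly when $f(\xi)>\min_Qf$.

(c) Write each point as a convex combination of vertices. Write each valid function as a nonnegative combination of $1$, the rows and the cuts. It then suffices to use one rectangle for the constant and to cover the pairs of a vertex and an inequality with positive slack.

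The rows need $s$ rectangles. A vertex has positive slack in the cut $J$ exactly when some row of $J$ has slack at least $2$, or two rows of $J$ have positive slack. This needs $s+\binom s2$ more. ∎

The next lemma adapts the factorization theorem [30, 18]. The trace bounds play the role of the rescaling in [4].

**Lemma 2.2.** *Let $P$ have a hybrid formulation with polyhedron $Q$ and matrix order $r$. Let $(p_x)$ and $(f_y)$ be finite families in $P$ and $\mathrm{Val}(P)$, and suppose that $S(x,y):=f_y(p_x)\le\Delta$. Then*
$$S(x,y)=\operatorname{tr}(A_xB_y)+R(x,y),$$
*where:*

- *$A_x$ and $B_y$ are positive semidefinite of order at most $r$, with $\operatorname{tr}A_x\le\Delta$ and $\operatorname{tr}B_y\le r$;*
- *$R\ge0$, and the support of $R$ is a union of at most $\mathrm{rc}(Q)+1$ rectangles.*

*If the formulation is semidefinite, we may take $R=0$ after replacing $r$ by $r+1$.*

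*Proof.* Choose a feasible $\xi^*$ for which $\Lambda(\xi^*)$ has maximum rank. Its kernel $K$ lies in the kernel of $\Lambda(\xi)$ for every feasible $\xi$. Let $Q'=\{\xi\in Q:\Lambda(\xi)K=0\}$, and let $\Lambda'$ be the compression of $\Lambda$ to $K^\perp$. The pair $(Q',\Lambda')$ defines the same feasible set, and $\Lambda'(\xi^*)\succ0$.

Lagrange duality gives $B_y\succeq0$ with
$$f_y\circ\pi-\operatorname{tr}(B_y\Lambda')\in\mathrm{Val}(Q').$$
Choose a feasible preimage $\xi_x$ of $p_x$. Put $A_x=\Lambda'(\xi_x)$, and let $R(x,y)$ be the value of the displayed function at $\xi_x$. By Lemma 2.1, $\mathrm{rc}(Q')\le\mathrm{rc}(Q)+1$. If $Q$ is an affine subspace, then $R$ depends only on $y$ and can be absorbed into one more diagonal entry.

It remains to normalize. Compress all matrices to the sum of the ranges of the $B_y$, and let $\bar B$ maximize the determinant on $\operatorname{conv}\{B_y\}$. Optimality gives $\operatorname{tr}(\bar B^{-1}B_y)\le r$. After a change of basis we have $\bar B=I$. Then $\operatorname{tr}B_y\le r$ and $\operatorname{tr}A_x=\operatorname{tr}(A_x\bar B)\le\Delta$. ∎

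## 3 Inequalities for the Polytope

Fix integers $\nu\ge1$ and $1\le t<N$. For an integer or residue class $c$, write $[c]$ for its representative in $\{0,\dots,N-1\}$ modulo $N$.

Consider the bipartite multigraph with $\nu$ vertices on each side, in which every two vertices on opposite sides are joined by $N$ edges of weights $0,\dots,N-1$. Let $P(\nu,N,t)$ be the convex hull of its perfect matchings of total weight $t$ modulo $N$. Note that $P(\nu,2,1)=P^{\rm odd}_\nu$.

A *labeling* is a function $y$ from the vertices to $\mathbb Z_N$ whose values sum to zero. The *residue* of an edge $aa'$ of weight $c$ is $[c+y(a)+y(a')]$.

**Claim 3.1.** *For every labeling, the inequality $\sum_e\mathrm{residue}(e)\,\xi_e\ge t$ is valid for $P(\nu,N,t)$.*

*Proof.* The residues of a feasible matching are nonnegative, and their sum is $t$ modulo $N$. ∎

**Claim 3.2.** *If $(\nu+1)N\le h$, then $P(\nu,N,t)$ is a projection of a face of $P_{n,k}$.*

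*Proof.* Replace each left vertex $a$ by a path $a_0a_1'a_1\cdots a'_{N-1}a_{N-1}$, in which the edges $a_{i-1}a_i'$ are red and the edges $a_i'a_i$ are blue. Replace the edge of weight $c$ from $a$ to a right vertex by a blue edge from $a_c$ to that vertex. A perfect matching matches exactly one $a_c$ outside the path, and it then has $c$ red edges on the path.

Add $\nu$ disjoint cycles of length $2N$, colored alternately. Each contributes either $0$ or $N$ red edges. The original weight of a perfect matching is less than $\nu N$. Hence it extends to a matching with exactly $t+\nu N$ red edges if and only if its weight is $t$ modulo $N$.

Such an extension has $\nu N-t$ blue edges. Add isolated red and blue edges to bring these counts to $k$ and $n-k$. The result is a subgraph of $G_n$, and setting all other variables to zero gives the face. ∎

Thus a formulation of $P_{n,k}$ gives one of $P(\nu,N,t)$, of the same kind and of size larger by at most one. Likewise, $\mathrm{rc}(P(\nu,N,t))\le\mathrm{rc}(P_{n,k})+1$. Adding isolated blue edges gives the same conclusions for $P_n^{\rm odd}$ and $P(\nu,2,1)$ when $\nu\le n$.

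## 4 Proof of Theorems 1.1–1.3

We describe a submatrix of the slack matrix and a family of distributions on it in Sections 4.1 and 4.2. In Section 4.3 we state three lemmas and deduce the theorems from them. The remaining subsections prove the lemmas.

### 4.1 Blocks

There is a constant $\alpha>0$ such that, for every large even $m$, some cubic graph $H=(V,E)$ on $m$ vertices satisfies $|\delta(U)|\ge\alpha|U|$ whenever $|U|\le m/2$ [3]. Fix such a graph, and put $\kappa=\lceil3(1+3/\alpha)\rceil$.

Let $I\subseteq V$ with $|I|\le m/\kappa$. The components of $H-I$ with at most $m/2$ vertices have at most $3|I|/\alpha$ vertices in total. Hence $H-I$ has a component $C_I$ with more than $m/2$ vertices. The set $K_I$ of edges of $H$ that do not lie inside $C_I$ satisfies
$$|K_I|\le\kappa|I|,\qquad K_I\subseteq K_J\ \text{ if } I\subseteq J \text{ and } |J|\le m/\kappa.\tag{1}$$

Orient $H$ arbitrarily, and fix an edge $e_0$ and an integer $b\ge2$. For each $v\in V$, create a *block* $W_v$ with $b+\mathrm{outdeg}(v)$ left vertices and $b+\mathrm{indeg}(v)$ right vertices. Each side then has $\nu=mb+3m/2$ vertices. Put
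$$Y_v=\Big\{y_v\in\mathbb Z_N^{W_v}:\sum_ay_v(a)=0\Big\},\qquad Y=\prod_vY_v.$$
Every $y\in Y$ is a labeling.

A *configuration* $x_v$ of the block $W_v$ consists of:

- three distinct *ports*, one for each $e\in\delta(v)$, on the left if $e$ leaves $v$ and on the right otherwise;
- a perfect matching between the remaining $b$ left and $b$ right vertices, whose edges we call *pairs*;
- a *shift* $s_v\in Y_v$.

A tuple $x=(x_v)$ defines a perfect matching. It contains all pairs and, for each $e\in E$, an edge between the two ports of $e$. An edge $aa'$ of this matching has weight $[s(a)+s(a')]$, except that $t$ is added modulo $N$ on the edge belonging to $e_0$. The total weight is $t$ modulo $N$.

Let $S(x,y)$ be the slack of this matching in the inequality of Claim 3.1 for $y$. Then $0\le S\le\Delta:=\nu N$.

### 4.2 Generating the Distributions

Let
$$Z_v=\Big\{z_v\in\mathbb Z_N^{\delta(v)}:\sum_ez_{v,e}=0\Big\},\qquad Z=\prod_vZ_v,$$
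so that $|Z_v|=N^2$. The *fiber* of $(x_v,z_v)$ is the set of $y_v\in Y_v$ for which $y_v+s_v$ sums to zero on every pair and equals $z_{v,e}$ at the port of each $e$. Let $T_{x_v,z_v}$ denote averaging over this fiber, and let $T_{x,z}$ be the product of these operators over all blocks.

For $z\in Z$, the distribution $\mu_z$ picks $x$ uniformly and then picks each $y_v$ independently and uniformly from its fiber. Under $\mu_z$ all pairs have residue zero. The edge belonging to $e=uv$ has residue
$$\rho_e(z)=[z_{u,e}+z_{v,e}+t\cdot\mathbf 1_{e=e_0}].$$
Therefore
$$S(x,y)=\sum_e\rho_e(z)-t\qquad\text{on the support of }\mu_z.\tag{2}$$

Call $\rho\in\{0,\dots,N-1\}^E$ *admissible* if its sum is $t$ modulo $N$, and put $Z_\rho=\{z:\rho(z)=\rho\}$.

**Lemma 4.1.** *If $\rho$ is admissible, then $Z_\rho$ is a coset of a subgroup $Z^0\le Z$ that does not depend on $\rho$. If moreover $|I|\le m/\kappa$ and $z$ is uniform in $Z_\rho$, then the distribution of $z_I=(z_v)_{v\in I}$ depends only on the restriction of $\rho$ to $K_I$.*

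*Proof.* Put a variable in $\mathbb Z_N$ on each half-edge of a connected graph, and prescribe the sum at every vertex and on every edge. Solving along a spanning tree shows that the system is solvable exactly when the vertex sums and the edge sums have the same total. The solutions then form a coset of the solutions of the homogeneous system. Applied to $H$, this proves the first statement.

Now assign values to both halves of every edge in $K_I$, satisfying the equations of these edges and of all vertices outside $C_I$. What remains is a system of the same type on $C_I$, and its totals agree because $\rho$ is admissible. Thus every such assignment has the same number of extensions. The set of these assignments depends only on $\rho|_{K_I}$, and each assignment determines $z_I$. ∎

The next lemma says that a fixed function of the labels can hardly distinguish two fibers of a random configuration.

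**Lemma 4.2.** *Let $f$ map $Y_v$ to a Euclidean space, and let $\zeta,\zeta'\in Z_v$. For uniform $x_v$ and $y_v$,*
$$\mathbb E\|T_{x_v,\zeta}f\|^2\le\mathbb E\|f(y_v)\|^2,\qquad \mathbb E\|T_{x_v,\zeta}f-T_{x_v,\zeta'}f\|^2\le\frac{16}b\,\mathbb E\|f(y_v)\|^2.$$

*Proof.* Since the shift is uniform, a uniform element of a random fiber is uniform in $Y_v$. The first inequality is thus Jensen's.

The characters $\chi_\sigma$ of $Y_v$ are indexed by $\sigma\in\mathbb Z_N^{W_v}$ modulo constant vectors. Call $\sigma$ *compatible* if it is constant on each pair. Let $\tilde\zeta\in Y_v$ equal $\zeta$ on the ports and zero elsewhere. Then
$$T_{x_v,\zeta}f-T_{x_v,\zeta'}f=\sum_{\sigma\text{ compatible}}\hat f(\sigma)\,\chi_\sigma(-s_v)\big(\chi_\sigma(\tilde\zeta)-\chi_\sigma(\tilde\zeta')\big).$$
The terms are orthogonal when we average over $s_v$. The last factor has modulus at most $2$, and it vanishes if $\sigma$ is constant on the ports. By Parseval's identity, it suffices to show that a fixed $\sigma$ is compatible and nonconstant on the ports with probability at most $4/b$.

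Condition on the ports. If $\sigma$ is nonconstant on the other $2b$ vertices, the probability of compatibility is zero or the reciprocal of a nontrivial multinomial coefficient. It is therefore at most $1/b$.

Otherwise $\sigma$ is constant on these $2b$ vertices, where it takes its majority value. If it is nonconstant on the ports, then some vertex has a different value, and every such vertex is a port. A fixed vertex is a port with probability at most $3/b$. ∎

### 4.3 The Main Lemmas

Let $d$ be a large integer, and assume $m\ge3\kappa d$. Put
$$\gamma=2^{2\kappa+2},\qquad\lambda=3\gamma m/d,\qquad D=2\kappa d.$$
Since $\binom mi\le(3m/i)^i$,
$$\sum_{i>d}\binom mi\lambda^{-i}\le\sum_{i>d}\gamma^{-i}\le\gamma^{-d}.\tag{3}$$
A function on $Z$ has *degree at most $d$* if it is a sum of functions that each depend on at most $d$ blocks. A *$d$-SOS* is a sum of squares of real functions of degree at most $d$.

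**Lemma 4.3.** *For every $d$-SOS $g$ there is a real polynomial $p$ of degree at most $D$ with $p(0)\ge0$ and the following property. Let $0\le w\le|E|$ with $w\equiv t\pmod N$. Choose $\rho\in\{0,1\}^E$ uniformly among the vectors with $w$ ones, and then choose $z\in Z_\rho$ uniformly. Then $p(w)=\mathbb E\,g(z)$.*

**Lemma 4.4.** *Suppose that $t\ge\kappa d$ and $b\ge16N^2\lambda^2$. If $\rho(z)\in\{0,1\}^E$, then every rectangle on which $S$ is positive has $\mu_z$-measure at most $\gamma^{-d}$.*

**Lemma 4.5.** *Suppose that $b\ge(8N^2\lambda^2m/d)^2$. Let $A_x,B_y\succeq0$ satisfy $\operatorname{tr}A_x\le\Delta$, $\operatorname{tr}B_y\le2^d$ and $\operatorname{tr}(A_xB_y)\le\Delta$. Then there is a $d$-SOS $g$ such that, for all $z\in Z$,*
$$\big|\mathbb E_{\mu_z}\operatorname{tr}(A_xB_y)-g(z)\big|\le3\Delta\,2^d\gamma^{-d}.$$

*Proof of Theorem 1.2.* Take $t=\kappa d$, $N=t+1$, $m=4\kappa d$ and $b=\lceil16N^2\lambda^2\rceil$. Then $\lambda=O(1)$, $b=O(d^2)$ and $(\nu+1)N=O(d^4)$. So Claim 3.2 applies for some $d=\Omega(h^{1/4})$.

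Choose $z$ such that $\rho(z)$ is a $0/1$ vector with $t+N$ ones. By (2), $S=N>0$ on the support of $\mu_z$. By Lemma 4.4, covering this support requires at least $\gamma^d$ rectangles. ∎

*Proof of Theorems 1.1 and 1.3.* Take $m=2DN$ and $b=\lceil(8N^2\lambda^2m/d)^2\rceil$, with the following choices of $t$ and $N$.

- For Theorem 1.1, take $t=\kappa d$ and $N=t+1$. Then $m=O(d^2)$, $\lambda=O(d)$, $b=O(d^{10})$ and $(\nu+1)N=O(d^{13})$. We can take $d=\Omega(h^{1/13})$.
- For Theorem 1.3, take $t=1$ and $N=2$. Then $\lambda,b=O(1)$ and $\nu=O(d)$. We can take $d=\Omega(h)$, or $d=\Omega(n)$ for $P_n^{\rm odd}$.

Suppose that there is a formulation of size at most $2^d-2$. By Section 3 and Lemma 2.2,
$$S(x,y)=\operatorname{tr}(A_xB_y)+R(x,y),$$
where $A_x$ and $B_y$ satisfy the hypotheses of Lemma 4.5.

In the second case, $R=0$. In the first case, $0\le R\le\Delta$, and the support of $R$ is a union of at most $2^d$ rectangles on which $S$ is positive. Lemma 4.4 then gives
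$$0\le\mathbb E_{\mu_z}R\le\Delta\,2^d\gamma^{-d}\qquad\text{whenever }\rho(z)\in\{0,1\}^E.$$

Let $g$ be given by Lemma 4.5 and $p$ by Lemma 4.3. Put $w_j=t+jN$ for $j=0,\dots,D$, and note that $w_j\le|E|$. By (2),
$$|p(w_j)-(w_j-t)|\le\varepsilon:=4\Delta\,2^d\gamma^{-d}.$$

We interpolate the polynomial $p(w)-(w-t)$ at $w=0$ from these $D+1$ nodes. Since $0<t<N$, the $j$-th Lagrange coefficient has absolute value
$$\prod_{i\ne j}\frac{i+t/N}{|i-j|}\le\binom{D+1}{j+1}.$$
Consequently
$$p(0)\le-t+2^{D+1}\varepsilon=-t+8\Delta\,2^{-d}.$$
As $\Delta$ is polynomial in $d$, this is negative for large $d$. That contradicts $p(0)\ge0$. ∎

### 4.4 Extending to Inadmissible Residues

We prove Lemma 4.3 by the standard positivity argument for linear systems [17, 28].

The *support* of a character $\chi=\prod_v\chi_v$ of $Z$ is the set of $v$ for which $\chi_v$ is nontrivial. A function has degree at most $d$ exactly when it is a linear combination of characters whose supports have size at most $d$.

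Let $\rho$ be any residue vector, admissible or not, and let $\chi$ have support $I$ with $|I|\le2d$. Some admissible $\rho'$ agrees with $\rho$ on $K_I$, because we can adjust one edge of $C_I$. Define
$$\tilde{\mathbb E}_\rho\chi=\mathbb E_{z\in Z_{\rho'}}\chi(z).$$
By Lemma 4.1, this does not depend on the choice of $\rho'$. Extend $\tilde{\mathbb E}_\rho$ linearly to functions of degree at most $2d$. For admissible $\rho$ it is the true expectation over $Z_\rho$.

We claim that $\tilde{\mathbb E}_\rho|F|^2\ge0$ whenever $F$ has degree at most $d$. Call two characters of degree at most $d$ *equivalent* if they agree on $Z^0$. If $\chi$ and $\chi'$ are inequivalent, then $\tilde{\mathbb E}_\rho(\chi\bar\chi')=0$.

Fix a representative $\chi_0$ of each class, and let $\chi,\chi'$ belong to its class. The union $J$ of the three supports has size at most $3d\le m/\kappa$. Choose an admissible $\rho'$ that agrees with $\rho$ on $K_J$. The characters $\chi\bar\chi'$, $\chi\bar\chi_0$ and $\chi'\bar\chi_0$ are constant on $Z_{\rho'}$. By (1), their constant values are their values under $\tilde{\mathbb E}_\rho$. Hence
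$$\tilde{\mathbb E}_\rho(\chi\bar\chi')=\tilde{\mathbb E}_\rho(\chi\bar\chi_0)\,\overline{\tilde{\mathbb E}_\rho(\chi'\bar\chi_0)}.$$
Summing over the classes gives
$$\tilde{\mathbb E}_\rho|F|^2=\sum_{\chi_0}\Big|\sum_{\chi\sim\chi_0}\hat F(\chi)\,\tilde{\mathbb E}_\rho(\chi\bar\chi_0)\Big|^2\ge0.$$

Thus $\rho\mapsto\tilde{\mathbb E}_\rho g$ is nonnegative. By (1), it is a sum of functions that each depend on at most $2\kappa d=D$ coordinates of $\rho$. Its average over the $0/1$ vectors with $w$ ones is therefore a polynomial $p(w)$ of degree at most $D$. This polynomial has the required properties. ∎

### 4.5 Contribution of the Polyhedral Part

We prove Lemma 4.4. The idea of splitting a rectangle into nonnegative pieces that each see few coordinates comes from [16]. For our blocks it has a short direct proof.

Let $X'\times Y'$ be the rectangle, and let $f$ be the indicator function of $Y'$. For a nonnegative function $\varphi$ of $y_v$, define
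$$U_v^0\varphi=\min_{\zeta\in Z_v}T_{x_v,\zeta}\varphi,\qquad U_v^1\varphi=T_{x_v,z_v}\varphi-U_v^0\varphi.$$
If $\varphi$ has other arguments, these operations are applied with those arguments fixed. Both produce nonnegative functions. Since $U^1_v\varphi=\max_\zeta(T_{x_v,z_v}\varphi-T_{x_v,\zeta}\varphi)$, Lemma 4.2 gives
$$\mathbb E(U_v^0\varphi)^2\le\mathbb E\varphi^2,\qquad\mathbb E(U_v^1\varphi)^2\le\frac{16N^2}b\,\mathbb E\varphi^2\le\lambda^{-2}\,\mathbb E\varphi^2.\tag{4}$$

Process the blocks in a fixed order. For $I\subseteq V$, let $c_I(x)\ge0$ be obtained from $f$ by applying $U_v^1$ at each block $v\in I$ and $U_v^0$ at every other block. These numbers have three properties.

1. $T_{x,z}f=\sum_Ic_I(x)$. At each block the average splits into its two parts, and the later averages are linear.
2. If $z'_I=z_I$, then $T_{x,z'}f\ge c_I(x)$. At each block, $T_{x_v,z'_v}$ dominates the operation that we apply, and the later averages preserve inequalities.
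3. $\mathbb E_xc_I(x)\le\lambda^{-|I|}$. The function processed at block $v$ does not depend on $x_v$, so (4) can be iterated. Then apply the Cauchy–Schwarz inequality.

Now let $|I|\le d$. Since $\rho(z)$ is a $0/1$ vector, its sum over $K_I$ is at most $\kappa d\le t$. Define $\rho'$ to agree with $\rho(z)$ on $K_I$, to equal $t-\sum_{e\in K_I}\rho_e(z)$ on one edge of $C_I$, and to vanish elsewhere. Its entries lie in $\{0,\dots,N-1\}$ and sum to exactly $t$. By Lemma 4.1, some $z'\in Z_{\rho'}$ has $z'_I=z_I$.

By (2), $S$ vanishes on the support of $\mu_{z'}$, so the rectangle avoids this support. Thus $T_{x,z'}f=0$ for every $x\in X'$. Property 2 gives $c_I(x)=0$ for these $x$. Properties 1 and 3 and inequality (3) now yield
$$\mu_z(X'\times Y')\le\sum_{|I|>d}\mathbb E_xc_I(x)\le\gamma^{-d}.\qquad∎$$

### 4.6 Contribution of the Semidefinite Part

We prove Lemma 4.5 by constructing a square root of $T_{x,z}B$ whose terms of high degree are small. We need a known inequality [1], and we include its proof.

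**Claim 4.6.** *If $G,G'\succeq0$, then $\|(G-G')^2\|_F\le\|G^2-G'^2\|_F$.*

*Proof.* Let $u$ be a unit eigenvector of $G-G'$ with eigenvalue $\theta$. Then
$$u^\top(G^2-G'^2)u=\theta\,u^\top(G+G')u,\qquad u^\top(G+G')u\ge|\theta|.$$
So $|u^\top(G^2-G'^2)u|\ge\theta^2$. Square this and sum over an orthonormal eigenbasis. ∎

Start with the matrix-valued function $\Phi(y)=B_y^{1/2}$, and process the blocks in a fixed order. At block $v$, hold all other arguments fixed and put
$$G_\zeta=\big(T_{x_v,\zeta}(\Phi^\top\Phi)\big)^{1/2}\qquad(\zeta\in Z_v).$$
Replace $\Phi$ by the block row
$$\Phi'=\big[\,G_0\ \big|\ \lambda(G_\zeta-G_0):\zeta\in Z_v\setminus\{0\}\,\big].$$
The new function depends on $x_v$ instead of $y_v$.

Let $E_\zeta$ be the block column with the identity in position $0$, with $\lambda^{-1}$ times the identity in position $\zeta$ if $\zeta\ne0$, and with zeros elsewhere. Then $\Phi'E_\zeta=G_\zeta$, so
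$$T_{x_v,\zeta}(\Phi^\top\Phi)=E_\zeta^\top\,\Phi'^\top\Phi'\,E_\zeta.\tag{5}$$

At the end we have a matrix $\Phi_x$ whose column blocks $\Phi_{x,\omega}$ are indexed by $\omega\in Z$. Write $z^I$ for the element of $Z$ that agrees with $z$ on $I$ and is zero elsewhere. Iterating (5) gives
$$T_{x,z}B=F_x(z)^\top F_x(z),\qquad F_x(z)=\sum_{I\subseteq V}\lambda^{-|I|}\,\mathbf 1[z_v\ne0\text{ for all }v\in I]\ \Phi_{x,z^I}.\tag{6}$$
The term indexed by $I$ depends only on $z_I$.

We next bound $\Phi_x$. For a matrix-valued function $M$, put $\|M\|_*=(\mathbb E\|M\|_F^2)^{1/2}$, where all arguments are independent and uniform. We have $\|\Phi'^\top\Phi'\|_F=\|\Phi'\Phi'^\top\|_F$ and
$$\Phi'\Phi'^\top=G_0^2+\lambda^2\sum_{\zeta\ne0}(G_\zeta-G_0)^2.$$
The triangle inequality, Claim 4.6 and Lemma 4.2 give
$$\|\Phi'^\top\Phi'\|_*\le\Big(1+\frac{4N^2\lambda^2}{\sqrt b}\Big)\|\Phi^\top\Phi\|_*\le\Big(1+\frac d{2m}\Big)\|\Phi^\top\Phi\|_*.$$
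Initially $\|B_y\|_F\le\operatorname{tr}B_y\le2^d$. After all $m$ blocks we therefore have
$$\mathbb E_x\|\Phi_x\|_{\rm op}^2\le\|\Phi_x^\top\Phi_x\|_*\le\Big(1+\frac d{2m}\Big)^m2^d\le4^d.\tag{7}$$

Let $F_x^{\le d}$ be the part of the sum in (6) with $|I|\le d$, and define
$$g(z)=\mathbb E_x\big\|F_x^{\le d}(z)A_x^{1/2}\big\|_F^2.$$
This is a $d$-SOS. By (6),
$$\big\|F_x(z)A_x^{1/2}\big\|_F^2=\operatorname{tr}(A_x\,T_{x,z}B)\le\Delta,$$
and the mean of the left side over $x$ is $\mathbb E_{\mu_z}\operatorname{tr}(A_xB_y)$. By (3) and $\operatorname{tr}A_x\le\Delta$,
$$\big\|(F_x(z)-F_x^{\le d}(z))A_x^{1/2}\big\|_F\le\sqrt\Delta\,\gamma^{-d}\,\|\Phi_x\|_{\rm op}.$$
Combining these bounds with (7), we obtain
$$\big|\mathbb E_{\mu_z}\operatorname{tr}(A_xB_y)-g(z)\big|\le\Delta\big(2\cdot2^d\gamma^{-d}+4^d\gamma^{-2d}\big)\le3\Delta\,2^d\gamma^{-d}.$$
This proves Lemma 4.5 and completes the proofs of Theorems 1.1–1.3. ∎
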